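\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ld}{\lambda_{\mathrm{dist}}}
\newcommand{\lmf}{\lambda_{\mathrm{MF}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\KL}{\mathrm{KL}}
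\DeclareMathOperator{\osc}{osc}

\title[Distributed controls in the long run]{Approximately optimal distributed stochastic controls in the long run, without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $n$ controlled diffusions on the torus with a shared long-run average cost, and compare full-information controls with distributed ones. For convex costs on a finite horizon, Jackson and Lacker bounded the gap between the two values by the sum of the squared cross-derivatives of the cost. We determine when this bound holds in the long run for arbitrary non-convex costs. It holds if and only if the Lagrangian is a multiple of $|a|^2$, up to a gradient drift and a potential. In that case no symmetry, smallness or low-complexity assumption is needed. For every other smooth uniformly convex Lagrangian, the gap can stay of order one while the cross-derivatives have mean field size. For quadratic control cost, we deduce the optimal rate $1/n$ in non-convex ergodic mean field control and a sharp bound on arbitrary networks.
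\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n$ agents move on the torus $\T^d=\R^d/2\pi\Z^d$, from deterministic initial positions, according to
\[
dX^i_t=\alpha^i_t\,dt+dW^i_t,\qquad i=1,\dots,n,
\]
where the $W^i$ are independent Brownian motions. They share the long-run average cost
\[
\cJ(\ba):=\limsup_{T\to\infty}\frac1T\,\E\int_0^T\bigg(\frac1n\sum_{i=1}^nL(X^i_t,\alpha^i_t)+F(\bX_t)\bigg)dt .
\]
We compare two classes of controls $\ba=(\alpha^1,\dots,\alpha^n)$, both square integrable on bounded time intervals.

\smallskip\noindent\textbf{Full-information controls:} each $\alpha^i$ is progressively measurable with respect to $(W^1,\dots,W^n)$. The infimum of $\cJ$ over this class is $\lambda$.

\smallskip\noindent\textbf{Distributed controls:} each $\alpha^i$ is progressively measurable with respect to $W^i$ alone. The infimum of $\cJ$ over this class is $\ld\ge\lambda$.

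\smallskip
Jackson and Lacker \cite{JL} studied the analogous gap on a finite horizon, with states in $\R^d$. For convex costs they bounded it by a dimension-free multiple of
\[
\delta(F):=n\sum_{1\le i<j\le n}\|D_{ij}F\|_\infty^2,
\]
plus the same expression for the terminal cost. Convexity is essential to their argument. They relax it only under smallness conditions, and explain why a general non-convex version should not be expected \cite[Section 7]{JL}. This paper settles, for the long-run problem, the question of when convexity can be dropped.

\subsection{Near-optimality of distributed controls}

We measure the influence of a single agent on the cost by
\[
M(F):=n\max_i\,\sup\big\{|F(\bx)-F(\bx')| : x^j=x'^j\text{ for all }j\ne i\big\},
\]
and we call the Lagrangian \emph{reversible} if
\begin{equation}\label{eq:rev}
L(x,a)=\frac\kappa2|a-D\varphi(x)|^2+U(x)
\end{equation}
for some constant $\kappa>0$ and smooth functions $\varphi,U$ on $\T^d$.

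\begin{theorem}\label{thm:main}
Let $L$ be smooth, with $C_L^{-1}I\le D_{aa}L\le C_LI$ for some $C_L$. The following are equivalent.
\begin{enumerate}[(i)]
\item $L$ is reversible.
\item For each $M$ there is $C=C(d,L,M)$ such that, for all $n$ and all $F\in C^2((\T^d)^n)$ with $M(F)\le M$,
\begin{equation}\label{eq:main}
0\le\ld-\lambda\le Cn\sum_{1\le i<j\le n}\|D_{ij}F\|_\infty^2 .
\end{equation}
\item $\ld-\lambda\to0$ along every sequence of smooth costs $F_n$, $n\to\infty$, for which $n\|D_iF_n\|_\infty$ and $n^2\|D_{ij}F_n\|_\infty$, $i\neq j$, are uniformly bounded.
\end{enumerate}
\end{theorem}

Thus, for reversible $L$, the estimate of \cite{JL} holds with no convexity and no loss in order. The cost may have any number of wells, and the optimizers may be non-unique or degenerate. For any other $L$, even the qualitative form of the estimate is false.

The distributed control behind \eqref{eq:main} is simple. Take one snapshot of the stationary optimal system, and let each agent use its optimal feedback as though the others had stayed where the snapshot shows them (Theorem \ref{thm:value}). The optimal trajectories are also close to those generated by this control (Theorem \ref{thm:paths}). On a horizon $T$ the total gap is at most $C(T\delta(F)+1)$ (Corollary \ref{cor:finite}), and the additive constant cannot be dropped (Remark \ref{re:finite}).

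\subsubsection{The mean field case}
Let $F(\bx)=\cF(\frac1n\sum_i\delta_{x^i})$. On a fixed horizon and without convexity, an algebraic rate for the convergence of the values was proved in \cite{CDJS}. The rate is $n^{-1/2}$ for sufficiently smooth data \cite{DDJ}, and $1/n$ locally in the region of strong regularity \cite{CJMS}. The sharp rates for Wasserstein-Lipschitz data are in \cite{Mun}. The constants in these results depend on the horizon. Horizon-uniform rates are known in the linear-quadratic setting \cite{BJ}, and Cardaliaguet and Masoero \cite{CM} proved convergence of the ergodic constants in general. For quadratic control cost and any $C^2$ functional $\cF$, Corollary \ref{cor:mf} shows that the ergodic constants converge at the optimal rate $1/n$.

\subsubsection{Heterogeneous interactions}
For pair interactions with a matrix $J$ of bounded absolute row sums, \eqref{eq:main} gives a gap of order $\Tr(J^2)/n$. This is $1/D$ on a $D$-regular graph with weights $1/D$. Theorem \ref{thm:net} gives a matching lower bound for the cosine interaction, for every such $J$ and at every coupling strength.

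\subsubsection{The Cole-Hopf picture}
When $L=|a|^2/2$, the number $n\lambda$ is the ground state energy of $-\frac12\Delta+nF$, and $n\ld$ is its Hartree approximation by product states. So \eqref{eq:main} bounds the Hartree error for a general many-body potential. Bounds of this order are classical for bosons with regular pair interactions \cite{Rou}. For two-body spin Hamiltonians on $D$-regular graphs, Brand\~ao and Harrow \cite{BH} obtained an error $O(D^{-1/3})$ per term; see also \cite{FPP}.

The finite-horizon counterpart is the naive mean field approximation of a partition function. Its known justifications use log-concavity \cite{LMY} or low complexity of the gradients of the potential \cite{CD,BM,Eld,Aus}. Theorem \ref{thm:main} shows that ground states need neither.

\subsection{Comparing the control problems}

Let $\psi$ be the ground state. The proof of \eqref{eq:main} has two steps. First, we replace the conditional law of one agent under $\psi^2$ by the ground state that this agent would have if the others were frozen. Minimality of $\psi$ then shows that the conditional laws depend weakly on the conditioning variables. The trial function is that of the Born--Oppenheimer approximation, and the factorization of $\psi$ is Hunter's \cite{Hun}. Second, we draw $\bX\sim\psi^2$ and resample all coordinates simultaneously from their conditional laws. On average this preserves the control cost exactly, and by the first step it changes $F$ by $O(\delta(F))$. Evaluating a potential at the conditional laws of a sample is an idea from \cite{CD,Aus}. There one must also control the entropy of the resulting mixture, which does not enter the ground state energy.

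For the converse, we show that every non-reversible $L$ admits a mean field cost which forces a population to keep moving. Masoero \cite{Mas} gave an example of this behavior. We use such a population as a clock, which asks a second population to stay near a rapidly changing random code. The codes are list-decodable near capacity, as in Elias \cite{Eli}, and this keeps the cross-derivatives small. A central planner can always steer to a nearby codeword, while independent agents cannot.

\subsection{Outlook}

Our proofs use compactness of the state space, and we do not treat $\R^d$. For non-reversible $L$, Theorem \ref{thm:main} leaves open whether \eqref{eq:main} holds for special classes of costs, such as pair interactions.

\subsection{Organization of the paper}

Sections \ref{se:notation} and \ref{se:form} fix notation and identify the two values. Section \ref{se:near} proves (i)$\Rightarrow$(ii) in Theorem \ref{thm:main}, and Sections \ref{se:mf} and \ref{se:net} give the applications. The implication (ii)$\Rightarrow$(iii) is immediate, since $\delta(F_n)=O(1/n)$ there. Section \ref{se:nec} proves (iii)$\Rightarrow$(i).

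\section{Notation and preliminaries}\label{se:notation}

We write $\bx=(x^1,\dots,x^n)$, and $\bx^{-i}$ for $\bx$ with its $i$th component removed. The point $(z,\bx^{-i})$ has $z$ in position $i$. The symbol $D_i$ denotes the gradient in $x^i$, and $\|D_{ij}F\|_\infty$ is the supremum of the Frobenius norm of the $d\times d$ matrix $D_iD_jF$. We write $\KL$ for relative entropy and $\osc=\max-\min$. The Hamiltonian is
\[
H(x,p)=\sup_a\big(-a\cdot p-L(x,a)\big).
\]

The torus has diameter $\pi\sqrt d$, and its uniform measure has Poincar\'e constant $1$. By comparison, a probability density $m$ on $\T^d$ with $\max m\le c\min m$ satisfies
\begin{equation}\label{eq:poin}
\mathrm{Var}_m(g)\le c\int|Dg|^2\,m .
\end{equation}
The same holds for Hilbert-valued $g$, by expanding in a basis.

\section{Problem formulations and value functions}\label{se:form}

Suppose $L$ is reversible. By It\^o's formula for $\varphi(X^i_t)$, the cost $\cJ$ is unchanged if $L$ is replaced by
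\[
\tfrac\kappa2|a|^2+\widetilde U(x),\qquad \widetilde U:=U+\tfrac\kappa2\big(|D\varphi|^2+\Delta\varphi\big).
\]
We may move $\frac1n\sum_i\widetilde U(x^i)$ into $F$, which does not affect the cross-derivatives, and divide by $\kappa$. It therefore suffices to prove \eqref{eq:main} under the following assumption, which is in force until the end of Section \ref{se:net}.

\begin{assumption}
We have $L(x,a)=|a|^2/2$ and $F\in C^2$ with $M(F)\le M$. We set $f:=nF$ and $K_{ij}:=\|D_{ij}f\|_\infty$, so that $\sum_{i<j}K_{ij}^2=n\delta(F)$. Unless stated otherwise, $C$ depends only on $d$ and $M$.
\end{assumption}

\subsection{The full-information control problem}

For $\chi\in H^1((\T^d)^n)$ with $\int\chi^2=1$, let
\[
\cE(\chi):=\int\Big(\frac12|D\chi|^2+f\chi^2\Big).
\]
If $\chi$ is positive and $C^2$, the feedback $D\log\chi$ produces a reversible ergodic diffusion with invariant density $\chi^2$. Its cost is therefore $\cE(\chi)/n$.

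Let $\psi>0$ be the minimizer of $\cE$, that is, the normalized principal eigenfunction of $-\frac12\Delta+f$. It is $C^3$. It\^o's formula for $\log\psi$ gives, for every control,
\begin{equation}\label{eq:verif}
\E\int_0^T\Big(\frac12|\ba_t|^2+f(\bX_t)\Big)dt=T\cE(\psi)+\E\log\frac{\psi(\bX_T)}{\psi(\bX_0)}+\frac12\E\int_0^T|\ba_t-D\log\psi(\bX_t)|^2dt .
\end{equation}
Hence $n\lambda=\cE(\psi)$, and the feedback $\alpha^i(\bx):=D_i\log\psi(\bx)$ is optimal. We write $\mu:=\psi^2$ for its invariant law.

Let $p_t$ be the transition density of Brownian motion on $\T^d$, and set
\[
\Theta:=e^M\max p_1/\min p_1 .
\]

\begin{lemma}\label{lem:harnack}
If $\bx^{-i}=\bx'^{-i}$, then $\psi(\bx)\le\Theta\psi(\bx')$. Moreover, for the optimal state process, the conditional density of $X^i_t$ given $(\bX_s)_{s\le t-1}$ and $(\bX^{-i}_s)_{s\le t}$ has ratio of maximum to minimum at most $\Theta^2$.
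\end{lemma}

\begin{proof}
For a Brownian motion $\mathbf B$ started at $\bx$, the Feynman--Kac formula reads
\[
\psi(\bx)=e^{n\lambda}\,\E\Big[e^{-\int_0^1f(\mathbf B_s)ds}\psi(\mathbf B_1)\Big].
\]
Replacing $f$ by $\min_zf(z,\cdot)$, which does not depend on the $i$th variable, changes the right side by a factor in $[1,e^M]$. After this replacement, $x^i$ enters only through the density $p_1(\cdot-x^i)$ of $B^i_1$. This proves the first claim.

By Girsanov's theorem, the optimal path on $[t-1,t]$, given its past, has density proportional to $\psi(\bX_t)\exp(-\int_{t-1}^tf(\bX_s)ds)$ with respect to Wiener measure. The conditional density in question is thus proportional to the product of $\psi(z,\bX^{-i}_t)$, $p_1(z-X^i_{t-1})$ and an average of the exponential over a Brownian bridge. As $z$ varies, these change by factors of at most $\Theta$, $\max p_1/\min p_1$ and $e^M$.
\end{proof}

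The case $n=1$ of the lemma applies to any one-agent potential with oscillation at most $M$. In particular, \eqref{eq:poin} holds with $c=\Theta^2$ for the square of its ground state.

\subsection{The distributed control problem}

\begin{lemma}\label{lem:hartree}
The value $n\ld$ is the minimum of $\cE$ over products $\prod_i\bar\phi_i(x^i)$ of normalized functions. It is attained by positive functions, and then $\bar\phi_i$ is the ground state of $-\frac12\Delta+v_i$, where
\[
v_i(z):=\int f(z,\bx^{-i})\prod_{j\ne i}\bar\phi_j(x^j)^2\,d\bx^{-i}.
\]
\end{lemma}

\begin{proof}
A minimizing product exists by compactness of $H^1\subset L^2$. Minimizing in one factor at a time gives the description of $\bar\phi_i$. The feedback $(D\log\bar\phi_i)_i$ is distributed, so $n\ld$ is at most the minimum.

Conversely, take a distributed control and $\epsilon>0$. Put
\[
m^i_t(z)=\E\,p_\epsilon(z-X^i_t),\qquad j^i_t(z)=\E[\alpha^i_t\,p_\epsilon(z-X^i_t)].
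\]
Dropping indices, we have $\partial_tm=\frac12\Delta m-\mathrm{div}\,j$. By Jensen's and Young's inequalities,
\[
\frac12\E|\alpha^i_t|^2\ge\int\frac{|j|^2}{2m}\ge\int\Big(\frac{j\cdot Dm}{2m}-\frac{|Dm|^2}{8m}\Big)=\frac12\frac{d}{dt}\int m\log m+\frac12\int|D\sqrt m|^2 .
\]
For fixed $\epsilon$ the entropy is bounded, so its derivative vanishes in the time average. The states are independent, so $\E f(\bX_t)-\int f\prod_im^i_t\to0$ as $\epsilon\to0$, uniformly in $t$. Applying the definition of the minimum to $\prod_i\sqrt{m^i_t}$ gives the reverse inequality.
\end{proof}

\section{Near-optimality of distributed controls}\label{se:near}

\subsection{Statements of the main estimates}

For $\bx\in(\T^d)^n$, define the distributed feedback $\ba_\bx$ by
\[
\alpha^i_\bx(z):=\alpha^i(z,\bx^{-i}),\qquad z\in\T^d .
\]

\begin{theorem}\label{thm:value}
We have
\[
\lambda\le\ld\le\int\cJ(\ba_\bx)\,\mu(d\bx)\le\lambda+2\pi^2d\,\Theta^4\,\delta(F).
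\]
\end{theorem}

Let $P_\bx$ and $Q_\bx$ be the laws on $[0,T]$ of the state started at $\bx$, under the optimal feedback and under $\ba_\bx$ respectively. Note that $Q_\bx$ is a product measure. A superscript $S$ denotes the marginal of the agents in $S$.

\begin{theorem}\label{thm:paths}
The stationary optimal state process satisfies, for $t\ge0$,
\begin{equation}\label{eq:controls}
\frac1n\sum_{i=1}^n\E\big|\alpha^i(\bX_t)-\alpha^i_{\bX_0}(X^i_t)\big|^2\le C(1+t)\,\delta(F).
\end{equation}
Consequently, for $1\le k\le n$,
\[
\binom nk^{-1}\sum_{|S|=k}\int\KL(P^S_\bx\,|\,Q^S_\bx)\,\mu(d\bx)\le Ck(T+T^2)\,\delta(F).
\]
\end{theorem}

Finally, let $V(T)$ and $V_{\mathrm{dist}}(T)$ be the values on the horizon $T$, not divided by $T$, with a terminal cost $G$ satisfying $M(G)\le M$.

\begin{corollary}\label{cor:finite}
For all $T>0$ we have $0\le V_{\mathrm{dist}}(T)-V(T)\le C(T\delta(F)+1)$.
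\end{corollary}

\subsection{Freezing all agents but one}

Put $c:=\Theta^2$. For each $i$, let $\phi_i(\cdot,\bx^{-i})$ be the normalized positive ground state of
\[
h_i:=-\tfrac12\Delta_i+f(\cdot,\bx^{-i})\quad\text{on }\T^d,
\]
with eigenvalue $e_i(\bx^{-i})$. Let
\[
\chi_i(\bx^{-i}):=\|\psi(\cdot,\bx^{-i})\|_{L^2(\T^d)},\qquad \xi_i:=\psi/\chi_i .
\]
Then $\xi_i(\cdot,\bx^{-i})^2$ is the conditional density of $x^i$ under $\mu$. By Lemma \ref{lem:harnack}, both $\phi_i^2$ and $\xi_i^2$ satisfy \eqref{eq:poin} in the variable $x^i$. Set $\beta^i:=D_i\log\phi_i$.

\begin{lemma}\label{lem:response}
For $j\ne i$ and every $\bx^{-i}$,
\[
\int|D_j\beta^i|^2\phi_i^2\,dx^i\le4c^2K_{ij}^2,\qquad \int|D_j\phi_i|^2\,dx^i\le4c^3K_{ij}^2 .
\]
\end{lemma}

\begin{proof}
The eigenvalue $e_i$ is simple. By the implicit function theorem and Schauder estimates, $\bx^{-i}\mapsto\phi_i(\cdot,\bx^{-i})$ is therefore $C^1$ with values in $C^2(\T^d)$. Let $\partial$ be the derivative in one coordinate of $x^j$, and let $g=\partial\phi_i/\phi_i$. Then $\int g\phi_i^2=0$ and
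\[
(h_i-e_i)(g\phi_i)=-(\partial f-\partial e_i)\phi_i .
\]
Multiply by $g\phi_i$, integrate, and use \eqref{eq:poin} twice. With norms in $L^2(\phi_i^2dx^i)$,
\[
\tfrac12\|D_ig\|^2=-\mathrm{Cov}_{\phi_i^2}(\partial f,g)\le c\,\|D_i\partial f\|\,\|D_ig\| .
\]
Thus $\|D_ig\|^2\le4c^2\|D_i\partial f\|^2$ and $\|g\|^2\le4c^3\|D_i\partial f\|^2$. Since $D_ig=\partial\beta^i$, summing over the coordinates of $x^j$ finishes the proof.
\end{proof}

The next lemma transfers this weak dependence to the true conditional laws. For $j\ne i$, define
\[
q_{ij}:=\int|D_j\log\xi_i|^2\,d\mu .
\]

\begin{lemma}\label{lem:BO}
For each $i$,
\[
\int|\alpha^i-\beta^i|^2\,d\mu+\sum_{j\ne i}q_{ij}\le4c^3\sum_{j\ne i}K_{ij}^2 .
\]
\end{lemma}

\begin{proof}
Let $\eta$ be a $C^1$ function with $\int\eta^2dx^i=1$ for every $\bx^{-i}$. Then $\int\eta D_j\eta\,dx^i=0$ for $j\ne i$, and so
\[
\cE(\chi_i\eta)=\frac12\int|D\chi_i|^2+\int\chi_i^2\bigg[\int\Big(\frac12|D_i\eta|^2+f\eta^2+\frac12\sum_{j\ne i}|D_j\eta|^2\Big)dx^i\bigg]d\bx^{-i}.
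\]
For positive $\eta$, the eigenvalue equation for $\phi_i$ gives
\[
\int\Big(\frac12|D_i\eta|^2+f\eta^2\Big)dx^i=e_i+\frac12\int|D_i\log\eta-\beta^i|^2\eta^2\,dx^i .
\]
Since $\psi=\chi_i\xi_i$ minimizes $\cE$, we have $\cE(\chi_i\xi_i)\le\cE(\chi_i\phi_i)$. Cancel the common terms and use $D_i\log\xi_i=\alpha^i$. What remains is
\[
\int|\alpha^i-\beta^i|^2d\mu+\sum_{j\ne i}q_{ij}\le\sum_{j\ne i}\int\chi_i^2\,|D_j\phi_i|^2 .
\]
Now apply Lemma \ref{lem:response}.
\end{proof}

\subsection{Simultaneous resampling}

Let $\bX\sim\mu$. Given $\bX$, let $Y^1,\dots,Y^n$ be independent, with $Y^i$ having density $\xi_i(\cdot,\bX^{-i})^2$.

\begin{lemma}\label{lem:resample}
We have
\[
|\E f(\bY)-\E f(\bX)|\le\frac{\pi^2d}2\sum_{j<i}K_{ij}\sqrt{2c\,q_{ji}} .
\]
\end{lemma}

\begin{proof}
Let $\mathbf Z_i=(Y^1,\dots,Y^i,X^{i+1},\dots,X^n)$, so that $\mathbf Z_0=\bX$ and $\mathbf Z_n=\bY$. Fix $i$ and condition on $\bX^{-i}$. For $a\in\T^d$, let $\xi_j^a\in L^2(\T^d)$ be $\xi_j$ as a function of $x^j$, when $x^i=a$ and the remaining variables are those of $\bX$. Define
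\[
\Gamma(z,a):=\int f(y^1,\dots,y^{i-1},z,X^{i+1},\dots,X^n)\prod_{j<i}\xi^a_j(y^j)^2\,dy^j .
\]
The variables $a=X^i$ and $b=Y^i$ are conditionally i.i.d. Hence
\[
\E[f(\mathbf Z_i)-f(\mathbf Z_{i-1})]=\E[\Gamma(b,a)-\Gamma(a,a)]=\tfrac12\E\big[\Gamma(b,a)-\Gamma(a,a)-\Gamma(b,b)+\Gamma(a,b)\big].
\]
The last bracket is the integral of $f(\dots,b,\dots)-f(\dots,a,\dots)$ against the difference of the two product densities $\prod_{j<i}(\xi_j^a)^2$ and $\prod_{j<i}(\xi_j^b)^2$. The integrand has oscillation at most $\pi^2dK_{ij}$ in $y^j$. Also
\[
\tfrac12\int|(\xi^a_j)^2-(\xi^b_j)^2|\le\|\xi^a_j-\xi^b_j\|_{L^2}.
\]
Changing one factor at a time therefore bounds the bracket by $\pi^2d\sum_{j<i}K_{ij}\|\xi^a_j-\xi^b_j\|_{L^2}$.

Finally, apply \eqref{eq:poin} for the conditional law of $X^i$ to the $L^2$-valued map $a\mapsto\xi^a_j$:
\[
\E\|\xi^a_j-\xi^b_j\|_{L^2}^2\le2c\,\E\int|D_i\xi_j(z,\bX^{-j})|^2dz=2c\,q_{ji}.
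\]
Sum over $i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:value}}

The feedback $\ba_\bx$ is the logarithmic gradient of the product $\prod_i\xi_i(\cdot,\bx^{-i})$. Therefore
\[
n\,\E\cJ(\ba_\bX)=\frac12\sum_i\E\int|D_i\xi_i(z,\bX^{-i})|^2dz+\E f(\bY)=\frac12\int|D\psi|^2+\E f(\bY).
\]
The right side equals $n\lambda+\E f(\bY)-\E f(\bX)$. By Lemma \ref{lem:BO}, $\sum_{i\ne j}q_{ji}\le8c^3n\delta(F)$. Lemma \ref{lem:resample} and the Cauchy--Schwarz inequality give
\[
\E f(\bY)-\E f(\bX)\le\frac{\pi^2d}{2}\sqrt{n\delta(F)}\,\sqrt{16c^4n\delta(F)}=2\pi^2d\,c^2\,n\delta(F).
\]
This proves the theorem, and with it (i)$\Rightarrow$(ii) in Theorem \ref{thm:main}.\qed

\subsection{Proof of Theorem \ref{thm:paths}}

Extend the stationary process to $t\in\R$. The difference in \eqref{eq:controls} equals
\[
(\alpha^i-\beta^i)(\bX_t)+\big[\beta^i(\bX_t)-\beta^i(X^i_t,\bX_0^{-i})\big]+(\beta^i-\alpha^i)(X^i_t,\bX_0^{-i}).
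\]
By Lemma \ref{lem:harnack}, the conditional density of $X^i_t$ given $(\bX_0^{-i},\bX_t^{-i})$ is at most $C$, and $\xi_i^2,\phi_i^2\ge1/C$. Lemma \ref{lem:BO} thus bounds the mean squares of the first and third terms by $C\sum_{j\ne i}K_{ij}^2$.

The mean square of the second term is at most $C\E\|B(\bX_t)-B(\bX_0)\|^2$, where $B(\bx):=\beta^i(\cdot,\bx^{-i})\in L^2(\T^d;\R^d)$. The process is reversible, with Dirichlet form $\frac12\int|Dg|^2d\mu$. By the spectral theorem and the inequality $1-e^{-s}\le s$,
\[
\E\|B(\bX_t)-B(\bX_0)\|^2\le t\int\|DB\|^2\,d\mu\le Ct\sum_{j\ne i}K_{ij}^2,
\]
where the last step is Lemma \ref{lem:response}. Summing over $i$ gives \eqref{eq:controls}.

Girsanov's theorem now gives $\int\KL(P_\bx|Q_\bx)\,\mu(d\bx)\le Cn(T+T^2)\delta(F)$. Since $Q_\bx$ is a product, Han's inequality bounds the average of $\KL(P_\bx^S|Q_\bx^S)$ over $|S|=k$ by $\frac kn\KL(P_\bx|Q_\bx)$.\qed

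\subsection{Proof of Corollary \ref{cor:finite}}

We have $\osc G\le M$, so we may take $G=0$. Since $\osc\log\psi\le n\log\Theta$, the identity \eqref{eq:verif} gives $V(T)\ge T\lambda-\log\Theta$.

For the upper bound, use the feedbacks $D\log\bar\phi_i$ of Lemma \ref{lem:hartree}, and write $f=\sum_iv_i+\rho$. By \eqref{eq:verif} for one agent, $\E\int_0^T(\frac12|\alpha^i_t|^2+v_i(X^i_t))dt$ is within $\log\Theta$ of its stationary value. By Lemma \ref{lem:harnack} and Doeblin's argument, the law of $X^i_t$ is within $Ce^{-t/C}$ of $\bar\phi_i^2$ in total variation. The states are independent and $\rho$ has oscillation at most $2M$ in each variable, so $\E\rho(\bX_t)$ is within $Cne^{-t/C}$ of its stationary value. Hence $V_{\mathrm{dist}}(T)\le T\ld+C$, and Theorem \ref{thm:value} applies.\qed

\section{Application to mean field control}\label{se:mf}

Let $F(\bx)=\cF(\frac1n\sum_i\delta_{x^i})$. Assume that $\cF$ has continuous first and second linear derivatives, and that the Lions derivatives $D_m\cF$, $D_yD_m\cF$ and $D_{mm}\cF$ exist and are continuous. Write $\lambda^n$ for $\lambda$, and set
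\[
\lmf:=\inf\Big\{\frac12\int_{\T^d}|D\sqrt m|^2+\cF(m)\Big\},
\]
where the infimum is over probability densities. The argument of Lemma \ref{lem:hartree} identifies $\lmf$ as the long-run value of the mean field control problem.

\begin{corollary}\label{cor:mf}
We have $|\lambda^n-\lmf|\le C/n$, where $C$ depends only on $d$, $\|D_m\cF\|_\infty$ and $\|D_{mm}\cF\|_\infty$. The order $1/n$ cannot be improved.
\end{corollary}

\begin{proof}
Here $M(F)\le\pi\sqrt d\,\|D_m\cF\|_\infty$ and $\delta(F)\le\|D_{mm}\cF\|_\infty^2/2n$. By Theorem \ref{thm:value}, it suffices to compare $\ld$ with $\lmf$.

Let $X^i\sim\nu_i$ be independent, and let $\bar\nu=\frac1n\sum_i\nu_i$. In the empirical measure, replace $\delta_{X^i}$ by $\nu_i$, one index at a time, and expand $\cF$ around the measure containing $\nu_i$. The first-order term has mean zero, and the remainder is $O(n^{-2})$. So $|\E F(\bX)-\cF(\bar\nu)|\le C/n$. Taking identical $\nu_i$ in Lemma \ref{lem:hartree} gives $\ld\le\lmf+C/n$. Convexity of $m\mapsto\int|D\sqrt m|^2$ gives $\ld\ge\lmf-C/n$.

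For sharpness, take $\cF(m)=|\int e^{\mathrm ix_1}dm|^2$, so that $\lmf=0$. The function $u=f/2$ satisfies $\Delta u=1-f$ and $|Du|^2\le f$. Expanding $\int|D\psi+\psi Du|^2\ge0$ gives
\[
n\lambda^n\ge\int\Big(f+\frac12\Delta u-\frac12|Du|^2\Big)\psi^2\ge\frac12 .\qedhere
\]
\end{proof}

\section{Application to heterogeneous interactions}\label{se:net}

Let $J$ be a symmetric matrix with zero diagonal and $\max_i\sum_j|J_{ij}|\le B$. For a symmetric $C^2$ function $w$, let
\[
F(\bx)=\frac1n\sum_{i<j}J_{ij}\,w(x^i,x^j).
\]
In this section constants depend only on $d$, $B$ and $w$.

\begin{theorem}\label{thm:net}
We have $\ld-\lambda\le C\,\Tr(J^2)/n$. If $w(x,y)=\cos(x_1-y_1)$, then also $\ld-\lambda\ge C^{-1}\Tr(J^2)/n$.
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{thm:value}. For the lower bound, take $\bar\phi_i$ and $v_i$ from Lemma \ref{lem:hartree}. Let $\sigma_i=(\cos x^i_1,\sin x^i_1)$, and let $\theta_i$ be its mean under $\bar\phi_i^2$. Set
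\[
g_i=\sum_jJ_{ij}(\sigma_j-\theta_j),\qquad\rho=\frac12\sum_i(\sigma_i-\theta_i)\cdot g_i .
\]
Then $f-\sum_iv_i-\rho$ is constant. For $\epsilon\in(0,1]$, let $\chi$ be the normalization of $e^{-\epsilon\rho}\prod_i\bar\phi_i$, and let $\E$ denote expectation under $\chi^2$. The eigenvalue equations for the $\bar\phi_i$ give
\[
n\lambda\le\cE(\chi)=n\ld+\frac{\epsilon^2}2\E|D\rho|^2+\E\rho .
\]

The conditional law of $x^i$ is $\bar\phi_i^2$ tilted by $e^{-2\epsilon g_i\cdot\sigma_i}$, and $|g_i|\le2B$. All such tilts have densities bounded below, so under each of them the covariance matrix of $\sigma_i$ is at least $c_0I$, for some constant $c_0\in(0,1]$. Differentiating in the tilt gives
\[
\E[(\sigma_i-\theta_i)\cdot g_i\,|\,\bx^{-i}]\le-2\epsilon c_0|g_i|^2 .
\]
Since $|D_i\rho|\le|g_i|$, the choice $\epsilon=c_0$ yields $n(\ld-\lambda)\ge\frac12c_0^2\sum_i\E|g_i|^2$.

Let $\zeta_j=\sigma_j-\E[\sigma_j|\bx^{-j}]$ and $T_i=\sum_jJ_{ij}\zeta_j$. Then
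\[
\E[g_i\cdot T_i]=\sum_jJ_{ij}^2\,\E|\zeta_j|^2\ge c_0\sum_jJ_{ij}^2 .
\]
For $k\ne j$, the oscillation of $\zeta_k$ in $x^j$ is at most $C|J_{jk}|$, so $|\E[\zeta_j\cdot\zeta_k]|\le C|J_{jk}|$. Hence $\E|T_i|^2\le C\sum_jJ_{ij}^2$. By Cauchy--Schwarz, $\E|g_i|^2\ge C^{-1}\sum_jJ_{ij}^2$.
\end{proof}

\section{Necessity of reversibility}\label{se:nec}

We now let $L$ be any Lagrangian as in Theorem \ref{thm:main}. After adding a constant, we may assume $L\ge(1+|a|^2)/C$. The following theorem proves (iii)$\Rightarrow$(i).

\begin{theorem}\label{thm:counter}
Suppose $L$ is not reversible. There are an integer $p$ and a constant $C$ such that, for every large multiple $n$ of $p+1$, some smooth $F$ satisfies
\[
\|D_iF\|_\infty\le\frac Cn,\qquad\|D_{ij}F\|_\infty\le\frac C{n^2}\quad(i\ne j),\qquad\ld-\lambda\ge\frac1{p+1}.
\]
\end{theorem}

\subsection{A characterization of reversibility}

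For $u\in C^\infty(\T^d)$, let $b_u=-D_pH(\cdot,Du)$ and $\cL_u=\frac12\Delta+b_u\cdot D$. Let $m_u$ be the invariant density of $\cL_u$. It is smooth and positive, and it varies smoothly along finite-dimensional smooth families of $u$.

\begin{lemma}\label{lem:cycle}
If $L$ is not reversible, there are smooth $u_1,\dots,u_k$ such that, with $u_{k+1}=u_1$,
\[
\sum_{l=1}^k\int(u_{l+1}-u_l)\,m_{u_l}<0 .
\]
\end{lemma}

\begin{proof}
Suppose all such sums are nonnegative. Taking Riemann sums in both orientations, the one-form $\int m_u\,du$ integrates to zero on every smooth loop in a plane of functions. It is therefore closed:
\[
\partial_s\int\eta\,m_{u+s\zeta}\,\Big|_{s=0}=\partial_s\int\zeta\,m_{u+s\eta}\,\Big|_{s=0}\qquad\text{for all smooth }u,\eta,\zeta .
\]
Fix $u$, drop it from the notation, and put $A=D_{pp}H(\cdot,Du)$. Differentiating $\int(\cL_{u+s\zeta}g)\,m_{u+s\zeta}=0$ at $s=0$ gives
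\[
\int(\cL g)\,\partial_sm_{u+s\zeta}=\int m\,AD\zeta\cdot Dg .
\]
With $\eta=\cL g$, $\zeta=\cL h$ and $B=mA$, we conclude that
\begin{equation}\label{eq:sym}
\int B\,D\cL h\cdot Dg=\int B\,D\cL g\cdot Dh .
\end{equation}
This extends bilinearly to complex $g,h$.

Take $g=e^{\mathrm i\omega\cdot x}\vartheta(x)$ and $h=e^{-\mathrm i\omega\cdot x}$, with $\omega\in\Z^d$ and $\vartheta$ smooth. Both sides of \eqref{eq:sym} are polynomials in $\omega$. Their cubic parts are, respectively,
\[
\mathrm i\int\Big(\tfrac12|\omega|^2B\omega\cdot D\vartheta-(b\cdot\omega)\vartheta\,B\omega\cdot\omega\Big),\qquad
\mathrm i\int\Big(\tfrac12|\omega|^2B\omega\cdot D\vartheta+\big(\omega\cdot D\vartheta+(b\cdot\omega)\vartheta\big)B\omega\cdot\omega\Big).
\]
Equating them and integrating by parts gives $\omega\cdot D(B\omega\cdot\omega)=2(b\cdot\omega)B\omega\cdot\omega$. This identity is polynomial in $\omega$, so
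\begin{equation}\label{eq:line}
2b\cdot\omega=\omega\cdot D\log(m\,A\omega\cdot\omega)\qquad\text{for all }\omega\in\R^d\setminus\{0\}.
\end{equation}

By \eqref{eq:line}, the Fourier coefficients satisfy $\hat b(\nu)\cdot\omega=0$ whenever $\omega\cdot\nu=0$. Hence $b$ is a gradient, and so $b=\frac12D\log m$. Now \eqref{eq:line} says that $A\omega\cdot\omega$ is constant along lines of direction $\omega$. For a dense set of $\omega$ these lines are dense in $\T^d$, so $A$ is constant in $x$.

The function $u$ was arbitrary, and $Du$ can be prescribed at any two points. Thus $D_{pp}H$ is a constant matrix $A$, and $b_u=b_0-ADu$ is a gradient for every $u$. Taking $u=0$ shows that $b_0$ is a gradient. Taking $u=\sin(\omega\cdot x)$ shows that every $\omega\in\Z^d$ is an eigenvector of $A$, so $A=\kappa^{-1}I$. Therefore $L=\frac\kappa2|a-b_0|^2-H(\cdot,0)$ is reversible.
\end{proof}

\subsection{Random codes}

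Let $\mathbb S$ and $\mathbb D$ be the unit circle and closed unit disc in $\mathbb C=\R^2$. On $\mathbb D^N$, write $\langle z,c\rangle=\frac1N\sum_iz_i\cdot c_i$ and $\|z\|^2=\langle z,z\rangle$. Let
\[
\Lambda(s)=\log\frac1{2\pi}\int_0^{2\pi}e^{s\cos\vartheta}d\vartheta,
\]
with Legendre transform $\Lambda^*$. Fix $s_0>0$ so small that $\sin^2\vartheta$ has mean greater than $1/3$ under the law proportional to $e^{s\cos\vartheta}d\vartheta$, for all $s\in[0,s_0]$. Put $q:=\Lambda'(s_0)\in(0,1)$.

\begin{lemma}\label{lem:codes}
For every $\varsigma\in(0,1)$ there are $r\in(0,q)$ and $\ell$ with the following property. Given $Q\in\mathbb N$ and $0<\eta<q/100$, there is $\ell_0$ such that for all large $N$ there exist finite sets $\cC_1,\dots,\cC_Q\subset\mathbb S^N$ satisfying:
\begin{enumerate}[(a)]
\item For all $z\in\mathbb S^N$ and all $j$, some $c\in\cC_j$ has $\langle z,c\rangle\ge q-3\eta$ and $\frac1N\sum_i(1-(z_i\cdot c_i)^2)\ge\frac14$.
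\item For all $z\in\mathbb S^N$, at most $\ell_0$ pairs $(j,c)$ with $c\in\cC_j$ have $\langle z,c\rangle\ge q-\eta$.
\item For all $z\in\mathbb D^N$ with $\|z\|\le1-\varsigma$, at most $\ell$ such pairs have $\langle z,c\rangle\ge q-r$.
\item Let $Z\in\mathbb S^N$ have independent coordinates and mean $\theta$. If $\max_{c\in\cC_j}\langle\theta,c\rangle\le q-r/2$, then $\mathbb P(\max_{c\in\cC_j}\langle Z,c\rangle\ge q)=o(1)$ as $N\to\infty$, uniformly in the law of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let each $\cC_j$ consist of $\lceil e^{N\Lambda^*(q-2\eta)}\rceil$ independent uniform points. We use two facts. Every subset of $\mathbb D^N$ contains an $\epsilon$-net for $\|\cdot\|$ of size at most $(3/\epsilon)^{2N}$, for $\epsilon\le1$. And if the expected number of occurrences among independent events is $e$, then at least $\ell$ of them occur with probability at most $e^\ell$. We show that (a), (b) and (c) hold with probability tending to one.

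(a) Fix $z$. By exponential tilting, a uniform $c$ satisfies the two inequalities with $q-\frac52\eta$ and $\frac13$ in place of $q-3\eta$ and $\frac14$ with probability at least $e^{-N\Lambda^*(q-5\eta/2)-o(N)}$. Since $\Lambda^*$ is strictly increasing on $[0,q]$, the probability that $\cC_j$ contains no such point is doubly exponentially small. Take a union bound over an $\eta/2$-net.

(b) For fixed $z$, Chernoff's bound shows that the expected number of pairs with $\langle z,c\rangle\ge q-\frac32\eta$ is at most $2Qe^{-N\eta'}$, where $\eta'=\Lambda^*(q-\frac32\eta)-\Lambda^*(q-2\eta)>0$. Take $\ell_0$ large and a union bound over an $\eta/2$-net.

(c) By convexity, $\frac1N\sum_i\Lambda(s_0|z_i|)\le\|z\|\Lambda(s_0)$. Let $r=\varsigma\Lambda(s_0)/4s_0$. For $\|z\|\le1-\varsigma$, Chernoff's bound gives
\[
\mathbb P(\langle z,c\rangle\ge q-2r)\le\exp\big(-N\Lambda^*(q)-N\varsigma\Lambda(s_0)/2\big).
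\]
The expected number of such pairs is at most $2Qe^{-N\varsigma\Lambda(s_0)/2}$. A union bound over an $r$-net gives (c), with $\ell$ depending only on $\varsigma$.

(d) This follows from (b). Let $\mathcal M(z)=\max_{c\in\cC_j}\langle z,c\rangle$ and $\bar{\mathcal M}=\E\mathcal M(Z)$. By the Efron--Stein inequality, $\mathcal M(Z)$ has variance at most $2/N$. So it suffices to bound $\bar{\mathcal M}$ away from $q$, and we may assume $\bar{\mathcal M}\ge q-\eta/4$.

Form $Z'$ by resampling each coordinate of $Z$ independently with probability $\epsilon=\eta/8$. Then $Z'$ has the law of $Z$. With probability $1-o(1)$, both $\mathcal M(Z)$ and $\mathcal M(Z')$ equal $\bar{\mathcal M}+o(1)$, and at most $\eta N/4$ coordinates are resampled. In that case the maximizer for $Z'$ belongs to the list $\{c\in\cC_j:\langle Z,c\rangle\ge q-\eta\}$. This list is determined by $Z$ and has at most $\ell_0$ elements. By Chebyshev's inequality given $Z$, with probability $1-o(1)$ all its elements satisfy
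\[
\langle Z',c\rangle=(1-\epsilon)\langle Z,c\rangle+\epsilon\langle\theta,c\rangle+o(1).
\]
Hence $\bar{\mathcal M}\le(1-\epsilon)\bar{\mathcal M}+\epsilon(q-r/2)+o(1)$, that is, $\bar{\mathcal M}\le q-r/2+o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

\noindent\textbf{Step 1: The cost.}
Take $u_1,\dots,u_k$ from Lemma \ref{lem:cycle}. Let $v_l=H(\cdot,Du_l)-\frac12\Delta u_l$ and $v=(v_1,\dots,v_k)$. For a single agent with any control, It\^o's formula gives
\begin{equation}\label{eq:calib}
\E\int_{t_0}^{t_1}\big(L(X_t,\alpha_t)+v_l(X_t)\big)dt\ge\E u_l(X_{t_0})-\E u_l(X_{t_1}),
\end{equation}
with equality for the feedback $b_{u_l}$.

Use the feedbacks $b_{u_1},\dots,b_{u_k}$ cyclically, each for a long fixed time. At the end of phase $l$ the law of $X$ is close to $m_{u_l}$. So, over each cycle after the first, the right sides of \eqref{eq:calib} add up to nearly the negative sum in Lemma \ref{lem:cycle}. Thus this \emph{cyclic control} satisfies, for some $\gamma>0$,
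\[
\limsup_{T\to\infty}\frac1T\int_0^T\Big(\E L(X_t,\alpha_t)+\min_l\E v_l(X_t)\Big)dt\le-8\gamma .
\]
Fix a smooth $\Phi:\R^k\to\R$ with $\min_ly_l\le\Phi(y)\le\min_ly_l+\gamma$. Let $\mathcal Y$ be the convex hull of $v(\T^d)$, and put
\[
C_1=\max_{\mathcal Y}|\Phi|,\qquad C_3=\max_{x,\,|a|\le12}L(x,a).
\]
Fix $\tau\ge1$ with $\max_l\osc u_l\le\gamma\tau$.

Let $n=(p+1)N$. We call the agents $i\le N$ \emph{trackers} and the others \emph{clock agents}, and set
\[
\sigma(\bx)=(e^{\mathrm ix^i_1})_{i\le N},\qquad y(\bx)=\frac1{pN}\sum_{i>N}v(x^i).
\]
Cover $\mathcal Y$ by balls $B(y^j,\rho)$, $j=1,\dots,Q$. Choose smooth $[0,1]$-valued functions as follows:
\begin{itemize}
\item $\chi_j$ equals $1$ on $B(y^j,3\rho)$ and vanishes outside $B(y^j,4\rho)$;
\item $g$ vanishes on $(-\infty,q]$ and equals $1$ on $[q+\eta,\infty)$;
\item $\Psi(0)=0$, and $\Psi=1$ on $[1,\infty)$.
\end{itemize}
With the codes of Lemma \ref{lem:codes}, define
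\[
R(\bx)=\Psi\bigg(\sum_{j=1}^Q\chi_j(y(\bx))\sum_{c\in\cC_j}g(\langle\sigma(\bx),c\rangle)\bigg),\qquad
F=\frac{p\,\Phi(y)+h\,(1-R)}{p+1}.
\]
The parameters will be chosen in the order $h,p,\varsigma,\rho,\eta$, all independently of $N$. By (b), at most $\ell_0$ terms of the double sum are nonzero near any point. Both $y$ and $\langle\sigma,c\rangle$ are sums of one-agent terms with gradients $O(1/n)$. This proves the derivative bounds on $F$.

Below, $o(1)$ refers to $N\to\infty$ and is uniform in the time and the control. A bar denotes the average over $[0,T]$, where $T$ is a large multiple of $\tau$. All integrands are bounded below, so such $T$ suffice to compute $\cJ$.

\medskip\noindent\textbf{Step 2: The clock must move.}
For a distributed control, let $a_t$ and $a'_t$ be the averages of $\E L(X^i_t,\alpha^i_t)$ over the clock agents and over the trackers. Put
\[
y_t=\E y(\bX_t),\qquad w_t=a'_t+h\big(1-\E R(\bX_t)\big)\ge0 .
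\]
Then
\begin{equation}\label{eq:split}
(p+1)\cJ=\limsup_T\Big(p\,\overline{a+\E\Phi(y(\bX))}+\overline w\Big).
\end{equation}
By independence, $\E|y(\bX_t)-y_t|^2=o(1)$. By It\^o's formula, $|\dot y_t|^2\le C_2a_t$, where $C_2$ depends only on $L$ and $v$. Define
\[
t_*=\min\Big\{1,\frac{\gamma^2}{4C_1C_2\tau}\Big\},\qquad c_1=\frac{2\gamma}{C_1}\cdot\frac{t_*}{3\tau},\qquad h=\frac{C_3+2}{c_1},
\]
and take an integer $p\ge2(C_3+h)/\gamma$.

Giving the clock agents the cyclic control and the trackers zero drift shows that $(p+1)\ld<-6\gamma p$ for large $N$. From now on, fix any distributed control with $(p+1)\cJ<-6\gamma p$. For large $N$ and $T$,
\begin{equation}\label{eq:clock}
\overline{a+\Phi(y)}\le-5\gamma,\qquad\text{and hence}\qquad\overline{|\dot y|^2}\le C_1C_2 .
\end{equation}

Split $[0,T]$ into windows of length $\tau$. Call a window $I$ \emph{moving} if $\int_Ia_t\,dt\le C_1\tau$ and $\{y_t:t\in I\}$ has diameter greater than $\gamma$. We bound $\int_I(a_t+\Phi(y_t))dt$ from below in three cases.
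\begin{itemize}
\item If $\int_Ia_t\,dt>C_1\tau$, the integral is nonnegative.
\item If the diameter is at most $\gamma$, then $\Phi(y_t)\ge(y_t)_l-2\gamma$ on $I$ for some fixed $l$. By \eqref{eq:calib}, the integral is at least $-3\gamma\tau$.
\item If $I$ is moving, the integral is at least $-C_1\tau$.
\end{itemize}
Comparing with \eqref{eq:clock}, the proportion of moving windows is at least $2\gamma/C_1$.

\medskip\noindent\textbf{Step 3: Independent trackers fall behind.}
We claim that every moving window satisfies
\begin{equation}\label{eq:loss}
\int_Iw_t\,dt\ge ht_*/3 .
\end{equation}
We may assume $\int_Ia'_t\,dt\le h\tau$. Then $A_t:=\frac1N\sum_{i\le N}\E|\alpha^i_t|^2$ satisfies $\int_IA_t\,dt\le Ch\tau$.

Let $Z_t=\sigma(\bX_t)$ and $\theta_t=\E Z_t$. It\^o's formula gives
\[
\dot\theta^i_t=-\tfrac12\theta^i_t+\E\big[\alpha^i_{t,1}\,\mathrm iZ^i_t\big].
\]
Thus $\|\dot\theta_t\|\le\frac12+\sqrt{A_t}$. Since $\theta^i\cdot\mathrm i\theta^i=0$, we also have $\E(\theta^i\cdot\mathrm iZ^i)^2\le\E|Z^i-\theta^i|^2=1-|\theta^i|^2$. So $\Sigma_t:=1-\|\theta_t\|^2$ satisfies
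\[
\dot\Sigma_t\ge1-\Sigma_t-2\sqrt{A_t\Sigma_t}\ge\tfrac12-(1+2A_t)\Sigma_t .
\]
Let $I'$ be $I$ with its first $t_*/2$ units of time removed. By Gronwall's inequality, $\|\theta_t\|\le1-\varsigma$ on $I'$, for some $\varsigma>0$ depending only on the constants already fixed. This choice of $\varsigma$ determines $r$ and $\ell$ in Lemma \ref{lem:codes}.

Call $j$ \emph{reachable} if $\max_{c\in\cC_j}\langle\theta_t,c\rangle>q-r/2$ for some $t\in I'$. The curve $(\theta_t)_{t\in I'}$ has bounded length, so it is covered by a bounded number of balls of radius $r/2$ centered on it. By (c), the number of reachable indices is at most a constant $\ell'\geq1$ which does not depend on $\rho$, $Q$, $\eta$ or $N$. Choose $\rho=\gamma/20\ell'$.

Let $\mathcal U$ be the union of the balls $B(y^j,5\rho)$ over reachable $j$. Project onto a line through two points of $\{y_t:t\in I\}$ at distance greater than $\gamma$. The projection of $\mathcal U$ has length at most $\gamma/2$, and therefore
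\[
\int_I|\dot y_t|\,1_{\{y_t\notin\mathcal U\}}\,dt\ge\gamma/2 .
\]
Since $\int_I|\dot y_t|^2dt\le C_1C_2\tau$, Cauchy--Schwarz shows that $y_t\notin\mathcal U$ for a set of times of measure at least $t_*$. At least $t_*/2$ of this measure lies in $I'$.

At such a time, $\chi_j(y(\bX_t))=0$ for all reachable $j$ with probability $1-o(1)$. By (d), each of the other codes contributes to $R$ with probability $o(1)$. So $\E R(\bX_t)=o(1)$, which proves \eqref{eq:loss} for large $N$. Together with Step 2, this gives
\begin{equation}\label{eq:distloss}
\overline w\ge c_1h=C_3+2 .
\end{equation}

\medskip\noindent\textbf{Step 4: Coordinated trackers keep up.}
Keep the controls of the clock agents, and change those of the trackers as follows. Split time into slots of length $s\le1/200$, with $s$ dividing $\tau$. At the start $t_0$ of a slot, pick $j$ with $y_{t_0}\in B(y^j,\rho)$. Then pick $c\in\cC_j$ by applying (a) to $z=\sigma(\bX_{t_0})$. During the slot, put $\vartheta^i_t=X^i_{t,1}-\arg c_i$ and use
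\[
\alpha^i_t=(-12\sin\vartheta^i_t,0,\dots,0).
\]
This is a full-information control, and $a'_t\le C_3$.

Let $S_t$ and $S'_t$ be the averages over the trackers of $\cos\vartheta^i_t$ and $\sin^2\vartheta^i_t$. The drift of $S$ is $12S'-S/2$, and the drift of $S'$ is at most $13$ in absolute value. Both martingale parts have quadratic variation at most $s/N$ over the slot, so they stay below $\eta$ in absolute value with probability $1-o(1)$. On that event $S'\ge\frac14-13s-\eta\ge\frac18$, and hence
\begin{equation}\label{eq:steer}
\langle\sigma(\bX_t),c\rangle=S_t\ge q-4\eta+(t-t_0).
\end{equation}

Call the slot \emph{good} if $|y_t-y_{t_0}|\le\rho$ throughout. In a good slot, $\E R(\bX_t)=1-o(1)$ for $t\ge t_0+5\eta$. Any other slot has $\int|\dot y_t|^2dt\ge\rho^2/s$, so by \eqref{eq:clock} the proportion of such slots is at most $C_1C_2s^2/\rho^2$. Therefore
\[
\overline{1-\E R}\le\frac{C_1C_2s^2}{\rho^2}+\frac{5\eta}s+o(1).
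\]
Choose $s$ and then $\eta$ so that each of the first two terms is at most $1/3h$. For large $N$, the new control has $\overline w\le C_3+1$.

The clock term in \eqref{eq:split} has not changed. Comparing with \eqref{eq:distloss}, we have lowered $\cJ$ by at least $1/(p+1)$. This applies to every distributed control with cost close enough to $\ld$, so $\lambda\le\ld-1/(p+1)$.\qed

\begin{remark}\label{re:finite}
The same codes show that the additive constant in Corollary \ref{cor:finite} is needed. Take $L=|a|^2/2$, $F=0$, $N=n$ and $Q=1$. Let $e^{-T/2}\le q/4$ and $h=q^2/32$, and set
\[
G=-h\,\Psi\Big(\sum_{c\in\cC_1}g(\langle\sigma,c\rangle)\Big).
\]
Then $M(G)=O(1)$ and $\delta(G)=O(1/n)$. For a distributed control, the equation for $\theta$ gives $\|\theta_T\|\le e^{-T/2}+(\int_0^TA_t\,dt)^{1/2}$. So either $\|\theta_T\|\le q/2$, and then $\E G(\bX_T)=o(1)$ by (d), or the control cost is at least $h$. Hence $V_{\mathrm{dist}}(T)\ge-o(1)$. On the other hand, steering as in \eqref{eq:steer} during the last $5\eta$ units of time gives $V(T)\le-h+360\eta+o(1)$. For small $\eta$ the gap is at least $h/2$ for all large $n$.
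\end{remark}

\end{document}
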